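\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\fU}{\mathfrak U}
\newcommand{\injM}{\inj^\perp_{\partial M}}

\title{The optimal Neumann lower bound for the low Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact Riemannian manifold with $b$ boundary components, and let $\cR_L$ be the maximum resistance of its boundary collar of width $L$. We prove that $\sigma_k(M)\ge \cR_L^{-1}\tanh^2(L\sqrt{\mu_k(\Omega)})$, where $\mu_k(\Omega)$ is the $k$th Neumann eigenvalue of any subdomain containing the collar. This improves a theorem of Chakradhar, Colbois and Hassannezhad by a factor of order $k$. The bound is best possible in every dimension, for every $1\le k\le b-1$, and for all values of the width, the resistance and the Neumann eigenvalue. We also find the optimal bound for each given warping function on the collar. For hyperbolic manifolds of dimension $n\ge3$ with totally geodesic boundary, we obtain the gap $\sigma_1(M)\ge C(n)/(|M|\,|\partial M|)$, whose dependence on both volumes is optimal.
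\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a compact connected Riemannian manifold of dimension $n\ge2$ whose boundary is smooth and has $b\ge1$ components. Its Steklov eigenvalues
\[
0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\nearrow\infty
\]
are the numbers $\sigma$ for which the problem
\[
\Delta u=0\ \text{ in }M,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial M
\]
has a nonzero solution, $\nu$ being the outward unit normal.

For $k\ge b$, the geometry near $\partial M$ suffices to bound $\sigma_k$ from below \cite{CGH}. The \emph{low} eigenvalues $\sigma_1,\dots,\sigma_{b-1}$ require information on the interior. This can be supplied by isoperimetric constants \cite{Jam,HM,Per}, by capacities \cite{HuaShen}, or by Neumann eigenvalues. The last approach was taken for star-shaped domains by Kuttler and Sigillito \cite{KS} and by Hassannezhad and Siffert \cite{HS}. For general manifolds, Chakradhar, Colbois and Hassannezhad \cite[Theorem 1.1]{CCH} recently proved that
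\begin{equation}\label{eq:CCH}
\sigma_k(M)\ge\frac{1}{4k\,\cR_L}\min\{1,\mu_{k,L}L^2\},
\qquad \mu_{k,L}:=\sup_{\Omega\in\fU_L}\mu_k(\Omega).
\end{equation}
Here $L$ is at most the normal injectivity radius $\injM$, the class $\fU_L$ consists of the connected subdomains which contain the collar of width $L$, and $\cR_L$ is the maximum resistance of that collar, recalled in \eqref{eq:R}.

Our main result determines the best lower bound in terms of these quantities.

\begin{theorem}\label{thm:main}
For every $L\in(0,\injM]$ and every $k\ge1$,
\begin{equation}\label{eq:main}
\sigma_k(M)\ge\frac{\tanh^2\big(L\sqrt{\mu_{k,L}}\big)}{\cR_L}.
\end{equation}
\end{theorem}

Since $\tanh x\ge\tanh(1)\min\{1,x\}$, the right-hand side of \eqref{eq:main} is always at least $2.3\,k$ times that of \eqref{eq:CCH}. The ratio tends to $4k$ as $\mu_{k,L}L^2$ tends to $0$ or to $\infty$. No further improvement is possible.

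\begin{theorem}\label{thm:sharp}
Fix $n\ge2$, $1\le k\le b-1$ and $L,R,\mu>0$. Over all $n$-manifolds $M$ with $b$ boundary components such that $\injM>L$, $\cR_L=R$ and $\mu_{k,L}\ge\mu$, we have
\[
\inf_M\sigma_k(M)=\frac{\tanh^2(L\sqrt\mu)}{R}.
\]
\end{theorem}

Theorem \ref{thm:main} is a special case of Theorem \ref{thm:general}, which allows any $L>0$. If the collar is a warped product with a known warping function, the bound can be refined, and Theorem \ref{thm:warped} gives the optimal refinement. For a product collar it yields
\[
\sigma_k(M)\ge\frac4{\pi^2}\,\mu_{k,L}\,L,\qquad 1\le k\le b-1.
\]
The constant $4/\pi^2$ is sharp, and replaces the constant $1/(\pi^2k)$ of \cite{CCH}.
\medskip

One of the motivations for \eqref{eq:CCH} comes from negative curvature. Suppose that $M$ is orientable, that $n\ge3$, that the sectional curvatures lie in $[-1,-\delta^2]$ with $\delta\in(0,1]$, and that $\partial M$ is totally geodesic. We then call $M$ \emph{$\delta$-pinched}, and write $\beta$ for the largest volume of a boundary component. As analogues of Schoen's bound $\lambda_1\ge C|M|^{-2}$ for closed manifolds \cite{Sch}, the estimates
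\begin{equation}\label{eq:oldgap}
\sigma_1(M)\ge\frac{C(n,\delta)}{b\,|M|^2\beta^{\frac{2n}{\delta(n-2)}}}
\qquad\text{and}\qquad
\sigma_1(M)\ge\frac{C(n,\delta)}{|M|^2\beta^{\frac{2}{\delta(n-2)}}}
\end{equation}
were obtained by Basmajian, Brisson, Hassannezhad and M\'etras \cite[Theorem 1.3]{BBHM} and in \cite[Theorem 1.5]{CCH}, respectively. A refinement of the first one \cite[Theorem 4.4]{BBHM} lowers the power of $|M|$ to one. The powers of $\beta$ reflect the possible thinness of the collar. We show that this loss and the loss due to large volume do not multiply.

\begin{theorem}\label{thm:gap}
If $M$ is $\delta$-pinched, then for every $k\ge1$
\[
\sigma_k(M)\ge C(n,\delta)\min\left\{\beta^{-\frac1{\delta(n-2)}},\ \frac{k^2}{|M|\,|\partial M|}\right\}.
\]
If $\delta(n-2)\ge\frac12$, and in particular if $M$ is hyperbolic, then
\[
\sigma_1(M)\ge\frac{C_1(n,\delta)}{|M|\,|\partial M|}\ge\frac{C_2(n,\delta)}{|M|^2}.
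\]
\end{theorem}

This implies both bounds in \eqref{eq:oldgap}, the first one with $|M|$ in place of $|M|^2$. The term $k^2/(|M||\partial M|)$ is optimal in all three variables, by Proposition \ref{prop:necklace}. We do not know whether the exponent of $\beta$ is optimal, and we do not revisit the bounds for surfaces in \cite{HMP}.
\medskip

The proof of \eqref{eq:CCH} inserts Steklov eigenfunctions into the Neumann Rayleigh quotient and applies a trace inequality. We start from the same idea, but first multiply the eigenfunctions by a hyperbolic secant of the distance to the inner end of the collar. The classical IMS localisation formula \cite[Theorem 3.2]{CFKS}, applied to $\sech^2+\tanh^2=1$, then produces an error term which the Neumann eigenvalue cancels exactly. Theorem \ref{thm:gap} needs a separate argument. It uses the thick-thin decomposition, as do \cite{DR,Ham,BBHM}, and a discretisation of the kind applied to the Steklov problem in \cite{CGR}. Its main point is to treat the thin part on $\partial M$ rather than in $M$.

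Section \ref{sec:general} contains the general statements, and Section \ref{sec:special} those for warped collars and negative curvature. The latter are proved in Section \ref{sec:proofspecial}. The examples showing optimality are built in Section \ref{sec:examples}. Section \ref{sec:proofgeneral}, which can be read directly after Section \ref{sec:general}, proves the general results.

\section{Statements in the General Setting}\label{sec:general}

Let $t=\dist(\cdot,\partial M)$ and $\cC_L=\{t<L\}$ for $L>0$. Let $\fU_L$ be the set of connected, relatively open subsets of $M$ containing $\cC_L$. We define their Neumann eigenvalues by
\[
\mu_k(\Omega)=\inf_{\substack{E\subset H^1(\Omega)\\ \dim E=k+1}}\ \max_{f\in E\setminus\{0\}}\frac{\int_\Omega|\nabla f|^2}{\int_\Omega f^2},
\]
so that no regularity of $\Omega$ is needed. Test functions supported in $\cC_L$ show that $\mu_{k,L}<\infty$.

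Let $E_l$ be the $(l+1)$-dimensional space spanned by Steklov eigenfunctions for $\sigma_0,\dots,\sigma_l$. Then
\begin{equation}\label{eq:El}
\int_M|\nabla u|^2\le\sigma_l\int_{\partial M}u^2,\qquad u\in E_l.
\end{equation}
Elements of $E_l$ are determined by their boundary values. Hence, if $\chi$ is a positive Lipschitz function and $\Omega\in\fU_L$, the map $u\mapsto\chi u|_\Omega$ is injective on $E_l$. It follows that every subspace of $E_l$ of dimension at least $k+1$ contains some $u\ne0$ with
\begin{equation}\label{eq:choice}
\int_\Omega|\nabla(\chi u)|^2\ge\mu_k(\Omega)\int_\Omega(\chi u)^2.
\end{equation}

Let $H_L$ be the closure in $H^1(M)$ of the Lipschitz functions vanishing outside $\cC_L$. The min-max values of $\int_M|\nabla w|^2/\int_{\partial M}w^2$ on $H_L$ are the Steklov--Dirichlet eigenvalues $\sigma_0^D(\cC_L)\le\sigma_1^D(\cC_L)\le\cdots$.

When $L\le\injM$, we use Fermi coordinates $(t,x)\in[0,L)\times\partial M$ on $\cC_L$ and write $dV=\varphi(t,x)\,dt\,dA(x)$, where $dA$ is the measure of $\partial M$. Let $\Sigma_1,\dots,\Sigma_b$ be the boundary components and let $\overline\varphi_i(t)$ be the mean of $\varphi(t,\cdot)$ over $\Sigma_i$. Following \cite{CCH}, set
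\begin{equation}\label{eq:R}
\cR_L=\sup_{x\in\partial M}\int_0^L\frac{dt}{\varphi(t,x)},\qquad
\underline\cR_L=\min_{1\le i\le b}\int_0^L\frac{dt}{\overline\varphi_i(t)}.
\end{equation}
As observed there,
\begin{equation}\label{eq:upper}
\sigma_{b-1}(M)\le 1/\underline\cR_L.
\end{equation}
Indeed, for $L<\injM$ the function equal to $\int_t^L\overline\varphi_i^{\,-1}$ on the collar of $\Sigma_i$, and to zero elsewhere, has Rayleigh quotient $(\int_0^L\overline\varphi_i^{\,-1})^{-1}$, and these $b$ functions have disjoint supports. The case $L=\injM$ follows by taking a limit.

\begin{theorem}\label{thm:general}
For every $L>0$, $k\ge1$ and $j\ge0$,
\[
\sigma_{k+j}(M)\ge\tanh^2\big(L\sqrt{\mu_{k,L}}\big)\,\sigma_j^D(\cC_L).
\]
Moreover, $\sigma_0^D(\cC_L)\ge1/\cR_L$ whenever $L\le\injM$.
\end{theorem}

Taking $j=0$ gives Theorem \ref{thm:main}. Theorem \ref{thm:general} can be viewed as a converse to the bracketing inequality $\sigma_j(M)\le\sigma_j^D(\cC_L)$. It also gives a bound which is linear in $\mu_{k,L}$.

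\begin{corollary}\label{cor:linear}
Let $0<L\le L_0\le\injM$, and suppose that $\cR_L\le\theta^2\underline\cR_{L_0}$ for some $\theta\in(0,1)$. Then
\[
\sigma_k(M)\ge\left(\frac{\theta}{\artanh\theta}\right)^2\frac{\mu_{k,L}L^2}{\cR_L},\qquad 1\le k\le b-1.
\]
\end{corollary}

\begin{remark}
The hypotheses of \cite[Theorem 2.5]{CCH} imply $\cR_L\le\underline\cR_{L_0}/(4k)$, and the constant obtained there is $1/(4k)$. With $\theta=\frac12$, Corollary \ref{cor:linear} covers that range and has constant $(\log3)^{-2}>0.82$. Thus neither the range of $L$ nor the constant needs to depend on $k$.
\end{remark}

\section{Warped Collars and Pinched Negative Curvature}\label{sec:special}

\subsection{Warped product collars}
Let $h$ be smooth and positive on $[0,L]$, with $h(0)=1$. We say that $M$ has an \emph{$h$-collar} if $L<\injM$ and $g=dt^2+h(t)^2g_{\partial M}$ on $\cC_L$. In that case $\varphi=h^{n-1}$ and $\cR_L=\int_0^L\varphi^{-1}$.

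Let $\lambda_h$ be the lowest eigenvalue of $-(\varphi y')'=\lambda\varphi y$ with $y'(0)=y(L)=0$. For $\mu>0$, let $v$ solve
\begin{equation}\label{eq:ode}
(\varphi v')'+\mu\varphi v=0,\qquad v(0)>0,\quad v'(0)=0.
\end{equation}
By Sturm's theorem, $v$ is positive on $[0,L]$ exactly when $\mu<\lambda_h$. For such $\mu$ the function $\varphi v'$ is strictly decreasing, and we put
\[
\rho_h(\mu):=-\frac{v(L)}{\varphi(L)v'(L)}>0.
\]
This number is continuous in $\mu$ and does not depend on $v(0)$. The next theorem shows that it plays the role of the largest resistance which the interior can add, in series, to that of the collar.

\begin{theorem}\label{thm:warped}
Let $0<\mu<\lambda_h$ and $k\ge1$. If $M$ has an $h$-collar and $\mu_{k,L}\ge\mu$, then
\begin{equation}\label{eq:warped}
\sigma_k(M)\ge\frac1{\cR_L+\rho_h(\mu)}.
\end{equation}
For fixed $n,h,\mu$ and $1\le k\le b-1$, the right-hand side is the infimum of $\sigma_k(M)$ over all such $M$ with $b$ boundary components.
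\end{theorem}

\begin{corollary}\label{cor:product}
Suppose that $M$ has an $h$-collar with $h\equiv1$, and let $1\le k\le b-1$. Then $x:=L\sqrt{\mu_{k,L}}\le\pi/2$, and
\[
\sigma_k(M)\ge\frac{\mu_{k,L}L}{x^2+x\cot x}\ge\frac4{\pi^2}\mu_{k,L}L .
\]
The constant $4/\pi^2$ cannot be increased.
\end{corollary}

\subsection{Pinched negatively curved manifolds}
Let $M$ be $\delta$-pinched and put $\varepsilon=\min\{1,\injM\}$. Since $\varphi\ge1$, Theorem \ref{thm:main} gives a lower bound of order $\varepsilon\mu_k(M)$ when $\mu_k(M)\le1$. Negative curvature allows us to replace this product by a minimum.

\begin{theorem}\label{thm:pinched}
If $M$ is $\delta$-pinched, then for every $k\ge1$
\[
\sigma_k(M)\ge C(n,\delta)\min\{\varepsilon,\mu_k(M)\}
\quad\text{and}\quad
\sigma_k(M)\ge C(n,\delta)\min\left\{\varepsilon,\frac{k^2}{|M|\,|\partial M|}\right\}.
\]
\end{theorem}

In the following statement, $\asymp$ means equality up to factors depending only on $n$.

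\begin{proposition}\label{prop:necklace}
For all integers $n\ge3$, $k\ge1$ and $q\ge p\ge1$, there is a compact orientable hyperbolic $n$-manifold $M$ with totally geodesic boundary and $b>k$ such that
\[
|\partial M|\asymp kp,\qquad |M|\asymp kq,\qquad \beta\asymp\varepsilon\asymp1,\qquad
\sigma_k(M)\asymp\frac{k^2}{|M|\,|\partial M|}.
\]
\end{proposition}

\section{Proofs for Warped Collars and Pinched Negative Curvature}\label{sec:proofspecial}

\subsection{Warped product collars}
We prove \eqref{eq:warped} here, using Jacobi's ground state substitution. Its optimality is Proposition \ref{prop:star} below.

\begin{proof}[Proof of inequality \eqref{eq:warped}]
By continuity of $\rho_h$, we may decrease $\mu$ slightly and assume that $\mu_k(\Omega)\ge\mu$ for some $\Omega\in\fU_L$. Write $\rho=\rho_h(\mu)$ and $z(t)=\rho+\int_t^L\varphi^{-1}$. Normalise $v$ by $v(L)=\rho$. Then $\varphi z'=-1$, while $\varphi v'$ decreases from $0$ to $-1$. Thus $v'\ge z'$ and $v(L)=z(L)$, so that $0<v\le z$ on $[0,L]$.

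For $y=y(t)$ and any smooth $w$ we have $|\nabla(yw)|^2=y^2|\nabla w|^2+y'\,\partial_t(yw^2)$. We take $y=z$ and $y=v$ in turn and integrate by parts in $t$. This gives
\begin{align}
\int_{\cC_L}|\nabla(zw)|^2-\frac1{z(0)}\int_{\partial M}(zw)^2
&=\int_{\cC_L}z^2|\nabla w|^2-\rho\int_{\partial M}w(L,x)^2\,dA,\label{eq:gs1}\\
\int_{\cC_L}|\nabla(vw)|^2-\mu\int_{\cC_L}(vw)^2
&=\int_{\cC_L}v^2|\nabla w|^2-\rho\int_{\partial M}w(L,x)^2\,dA.\label{eq:gs2}
\end{align}
Let $\chi=v/z$ on $\cC_L$ and $\chi=1$ elsewhere; this is a positive Lipschitz function. Choose $u\in E_k\setminus\{0\}$ satisfying \eqref{eq:choice}, and put $w=u/z$ on $\cC_L$. Since $v\le z$, the quantity \eqref{eq:gs1} is at least the quantity \eqref{eq:gs2}. Adding $\int_{\Omega\setminus\cC_L}|\nabla u|^2$ to both, we obtain
\[
\int_\Omega|\nabla u|^2-\frac1{z(0)}\int_{\partial M}u^2
\ge\int_\Omega|\nabla(\chi u)|^2-\mu\int_{\cC_L}(\chi u)^2\ge0 .
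\]
As $z(0)=\cR_L+\rho$, the result follows from \eqref{eq:El}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
Using $\cos(\pi t/2L)$ on each of the $b$ components of the collar shows that $\mu_{k,L}\le\lambda_h=\pi^2/(4L^2)$. Here $\cR_L=L$ and $\rho_h(\mu)=\cot(L\sqrt\mu)/\sqrt\mu$. Letting $\mu\uparrow\mu_{k,L}$ in \eqref{eq:warped} gives the first inequality. The derivative of $x^2+x\cot x$ is $x+(1-x\cot x)\cot x$, which is positive on $(0,\pi/2]$. Hence $x^2+x\cot x\le\pi^2/4$. Sharpness follows from the optimality in Theorem \ref{thm:warped} as $\mu\uparrow\lambda_h$.
\end{proof}

\subsection{Pinched negatively curved manifolds}
In this subsection $M$ is $\delta$-pinched, $\Sigma=\partial M$ and $\cE(f)=\int_M|\nabla f|^2$. The letters $c,C$ denote positive constants which depend only on $n$ and $\delta$ and may change from line to line. The main step is a trace inequality in which $\varepsilon$ affects only the energy term.

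\begin{lemma}\label{lem:trace}
There are a finite connected graph with vertex set $V$, a nonempty set $B\subset V$, and a linear map $f\mapsto(f_p)_{p\in V}$ on $C^\infty(M)$, such that $\#V\le C|M|$, $\#B\le C|\Sigma|$ and
\begin{gather}
\sum_{p\in V}f_p^2\le C\int_Mf^2,\qquad \sum_{p\sim q}(f_p-f_q)^2\le C\,\cE(f),\label{eq:disc}\\
\int_\Sigma f^2\le C\sum_{p\in B}f_p^2+\frac C\varepsilon\,\cE(f).\label{eq:trace}
\end{gather}
Here $\sum_{p\sim q}$ is the sum over the edges.
\end{lemma}

\begin{proof}
\emph{Step 1: averaging over the collar.} Write $g=dt^2+g_t$ on $\cC_\varepsilon$. Since $\Sigma$ is totally geodesic, Riccati comparison gives $g_0\le g_t\le\cosh^2(t)\,g_0$, and in particular $\varphi\ge1$. Set $F(x)=\varepsilon^{-1}\int_0^\varepsilon f(t,x)\,dt$ for $x\in\Sigma$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:F}
\int_\Sigma(f-F)^2\le\varepsilon\,\cE(f),\qquad
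\int_\Sigma|\nabla^\Sigma F|^2\le\frac{\cosh^2(1)}{\varepsilon}\,\cE(f).
\end{equation}

\emph{Step 2: the double.} Let $N$ be the double of $M$, and extend $f$ evenly to $N$. The doubled metric, still denoted by $g$, is $C^2$ because $\partial_tg_t=0$ at $t=0$. Approximate $2g$ in $C^2$ by a smooth metric and average under the reflection. This gives a smooth reflection-invariant metric $g'$ with $g\le g'\le4g$ and curvature in $[-1,-\delta^2/4]$. Passing to $g'$ changes only the constants in \eqref{eq:F} and in the lemma, so we use $g'$ from now on. The hypersurface $\Sigma$ is the fixed set of the reflection, and is therefore still totally geodesic.

We use the thick-thin decomposition in the following form; see \cite[\S10]{BGS} or \cite[\S2]{BBHM}. There is $m=m(n)\in(0,1]$ such that every component of $\{\inj_N<2m\}$ is a tube with infinite cyclic fundamental group and, since $n\ge3$, the set $N_0=\{\inj_N\ge m\}$ is nonempty and connected. Put
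\[
G=\Sigma\cap N_0,\qquad U=\Sigma\cap\{\inj_N<2m\}.
\]

\emph{Step 3: the thin part of the boundary.} We claim that every Lipschitz function $\psi$ on $\Sigma$ with compact support in $U$ satisfies
\begin{equation}\label{eq:mckean}
\int_\Sigma|\nabla^\Sigma\psi|^2\ge\frac{(n-2)^2\delta^2}{16}\int_\Sigma\psi^2 .
\end{equation}
We may assume that $\psi$ is supported in one component $U_0$ of $U$, lying in a component $\Sigma_0$ of $\Sigma$. The universal cover $\widetilde\Sigma_0$ has dimension $n-1$ and curvature at most $-\delta^2/4$. By McKean's theorem \cite{McK}, the inequality \eqref{eq:mckean} holds for compactly supported functions on $\widetilde\Sigma_0$.

Since $\Sigma_0$ is totally geodesic, $\pi_1(\Sigma_0)$ injects into $\pi_1(N)$. Since $U_0$ lies in a tube, the image $\Gamma$ of $\pi_1(U_0)$ in $\pi_1(\Sigma_0)$ is therefore trivial or infinite cyclic. A component $\widehat U\subset\widetilde\Sigma_0$ of the preimage of $U_0$ is a regular cover of $U_0$ with group $\Gamma$. Let $\widehat\psi$ be the lift of $\psi$ to $\widehat U$.

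If $\Gamma$ is trivial, we apply McKean's inequality to $\widehat\psi$. Otherwise, let $\gamma$ generate $\Gamma$. Choose a smooth $\tau:\widehat U\to\mathbb R$ with $\tau\circ\gamma=\tau+1$, and $\zeta\in C_c^\infty(\mathbb R)$ with $\int\zeta^2=1$. On the support of $\widehat\psi$, the function $\tau$ is proper and has bounded gradient. Hence $\psi_i=\zeta(\tau/i)\widehat\psi$ has compact support. The Riemann sums $i^{-1}\sum_{l\in\mathbb Z}\zeta((s+l)/i)^2$ tend to $1$ uniformly in $s$, so
\[
\frac1i\int\psi_i^2\to\int_\Sigma\psi^2,\qquad
\frac1i\int|\nabla\psi_i|^2\to\int_\Sigma|\nabla^\Sigma\psi|^2\qquad(i\to\infty).
\]
Applying McKean's inequality to $\psi_i$ proves the claim.

The function $\inj_N$ is $1$-Lipschitz, being half the minimal displacement of the nontrivial deck transformations. So there is a $(2/m)$-Lipschitz function $\xi:\Sigma\to[0,1]$ which equals $1$ where $\inj_N\le m$ and $0$ where $\inj_N\ge3m/2$. Applying \eqref{eq:mckean} to $\xi F$ gives
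\[
\int_\Sigma F^2\le\int_GF^2+\int_\Sigma(\xi F)^2\le C\int_GF^2+C\int_\Sigma|\nabla^\Sigma F|^2.
\]
Together with \eqref{eq:F} and $\varepsilon\le1$, this yields
\begin{equation}\label{eq:G}
\int_\Sigma f^2\le C\int_Gf^2+\frac C\varepsilon\,\cE(f).
\end{equation}
Taking $f=1$ shows that $G$ is nonempty.

\emph{Step 4: discretisation.} Let $r=m/3$. Choose a maximal $r$-separated subset $B$ of $G$, for the distance of $N$, and extend it to a maximal $r$-separated subset $V$ of $N_0$. Join distinct $p,q\in V$ if $\dist(p,q)<2r$. Write $D(p,s)$ for the open ball in $N$. The balls $D(p,r)$, $p\in V$, cover the connected set $N_0$, so the graph is connected. Those with $p\in B$ cover $G$.

By Rauch's theorem, $\exp_p$ identifies $D(p,3r)$ with a Euclidean ball, with a uniform bi-Lipschitz constant. If $p\in B$, the reflection is linear in these coordinates, so $\Sigma\cap D(p,3r)$ corresponds exactly to an equatorial disc. The balls $D(p,r/2)$ are disjoint, whence $\#V\le C|M|$ and $\#B\le C|\Sigma|$. By volume comparison, the vertex degrees and the overlap multiplicity of the balls $D(p,3r)$ are at most $C$.

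Let $f_p$ be the mean of $f$ over $D(p,r)$. Then $f_p^2\le C\int_{D(p,r)}f^2$. The Poincar\'e and trace inequalities on Euclidean balls give, for $p\sim q$ and for $p\in B$ respectively,
\[
(f_p-f_q)^2\le C\int_{D(p,3r)}|\nabla f|^2,\qquad
\int_{\Sigma\cap D(p,r)}(f-f_p)^2\le C\int_{D(p,r)}|\nabla f|^2.
\]
Summation gives \eqref{eq:disc} and $\int_Gf^2\le C\sum_{p\in B}f_p^2+C\,\cE(f)$. Now \eqref{eq:trace} follows from \eqref{eq:G}.
\end{proof}

We also need a Steklov-type estimate on graphs. For $k=1$, bounds of this kind were proved by Perrin \cite{PerG}.

\begin{lemma}\label{lem:graph}
Let $V$ be the vertex set of a finite connected graph, let $B\subset V$ be nonempty, and let $k\ge1$. There is a set $Z$ of at most $k$ vertices such that every $y:V\to\mathbb R$ vanishing on $Z$ satisfies
\[
\sum_{p\in B}y(p)^2\le\frac{4\,\#V\,\#B}{k^2}\sum_{p\sim q}(y(p)-y(q))^2 .
\]
\end{lemma}

\begin{proof}
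Going around a spanning tree gives a walk $p_1,\dots,p_s$, with $s=2\#V-1$, which visits every vertex and uses each edge at most twice. For each vertex of $B$, mark the index of its first visit. Give every index the weight $1/s$, and every marked index the additional weight $1/\#B$. Let $W_i\in(0,2]$ be the total weight of $1,\dots,i$. Split the indices into the intervals
\[
I_j=\{i:\ 2(j-1)/k<W_i\le2j/k\},\qquad 1\le j\le k,
\]
and discard the empty ones. Let $Z=\{p_{\min I_j}\}_j$.

Suppose that $I_j\setminus\{\min I_j\}$ contains $a_j$ indices, of which $c_j$ are marked. Then $a_j/s+c_j/\#B\le2/k$, and so $a_jc_j\le s\,\#B/k^2$. Let $e_j$ be the sum of $(y(p_i)-y(p_{i-1}))^2$ over these $a_j$ indices. By Cauchy--Schwarz, $y(p_i)^2\le a_je_j$ for $i\in I_j$. Hence $\sum_{B}y^2\le\sum_ja_jc_je_j$. Finally, $\sum_je_j\le2\sum_{p\sim q}(y(p)-y(q))^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pinched} and \ref{thm:gap}]
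First choose $f\in E_k\setminus\{0\}$ with $\mu_k(M)\int_Mf^2\le\cE(f)$, as in \eqref{eq:choice}. By \eqref{eq:disc}, \eqref{eq:trace} and \eqref{eq:El},
\[
\frac1{\sigma_k(M)}\le C\left(\frac1{\mu_k(M)}+\frac1\varepsilon\right).
\]
Next apply Lemma \ref{lem:graph} to the graph of Lemma \ref{lem:trace}. Since $\dim E_k=k+1$, some $f\in E_k\setminus\{0\}$ has $f_p=0$ for all $p\in Z$. The same three inequalities now give
\[
\frac1{\sigma_k(M)}\le C\left(\frac{|M|\,|\partial M|}{k^2}+\frac1\varepsilon\right).
\]
This proves Theorem \ref{thm:pinched}.

The tubular neighbourhood theorem \cite[Theorem 1.1, Lemma 3.5 and Remark 3.6]{BBHM} gives $\injM\ge c\beta^{-1/(\delta(n-2))}$. The Margulis lemma on a boundary component gives $\beta\ge c$. Hence $\varepsilon\ge c\beta^{-1/(\delta(n-2))}$, which proves the first part of Theorem \ref{thm:gap}. Taking $f=1$ in Lemma \ref{lem:trace} recovers Zeghib's inequality $|\partial M|\le C|M|$ (see \cite[\S1]{BBHM}). If $\delta(n-2)\ge\frac12$, it follows that
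\[
\beta^{\frac1{\delta(n-2)}}\le C|\partial M|^2\le C|M|\,|\partial M|\le C|M|^2,
\]
which proves the second part.
\end{proof}

\section{Optimality via Families of Examples}\label{sec:examples}

Our first family consists of $b$ thin collars, joined to a small core by necks which have prescribed resistance and negligible volume.

\begin{proposition}\label{prop:star}
Let $n,b\ge2$, let $h$ be as in Section \ref{sec:special}, and let $0<\mu<\lambda_h$ and $0<\rho'<\rho_h(\mu)$. There is an orientable $n$-manifold $M$ with $b$ boundary components and an $h$-collar such that
\[
\mu_1(M)>\mu\qquad\text{and}\qquad\sigma_{b-1}(M)\le\frac1{\cR_L+\rho'}.
\]
\end{proposition}

Since $\mu_{k,L}\ge\mu_1(M)$, letting $\rho'\uparrow\rho_h(\mu)$ completes the proof of Theorem \ref{thm:warped}.

\begin{proof}
Write $\rho=\rho_h(\mu)$. Choose $T>L$ so close to $L$ that $T-L<\rho'\varphi(L)$ and
\[
\kappa:=1-\rho'/\rho-2\mu\rho'\varphi(L)(T-L)>0 .
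\]
Extend $\varphi=h^{n-1}$ to a smooth positive function on $[0,T]$, constant near $T$, such that
\[
\varphi\le2\varphi(L)\ \text{ on }[L,T],\qquad\int_L^T\varphi^{-1}=\rho'.
\]
To do this, let $\varphi$ drop quickly to a suitable constant close to $(T-L)/\rho'$. Extend $h$ accordingly.

Let $\lambda$ be the lowest eigenvalue of $-(\varphi y')'=\lambda\varphi y$ on $[0,T]$ with $y'(0)=y(T)=0$. We claim that $\lambda>\mu$. Let $y$ be the eigenfunction and put $e=\int_L^T\varphi y'^2>0$. By Cauchy--Schwarz, $y^2\le\rho'e$ on $[L,T]$. The one-dimensional form of \eqref{eq:gs2}, with $w=y/v$, gives $\int_0^L\varphi(y'^2-\mu y^2)\ge-y(L)^2/\rho$. Therefore
\[
(\lambda-\mu)\int_0^T\varphi y^2=\int_0^T\varphi(y'^2-\mu y^2)\ge\kappa e>0,
\]
as claimed.

Let $W$ be the $n$-sphere with $b$ disjoint balls removed. Give it a metric $g_W$ which, near each boundary component, is a product over the unit round $\mathbb S^{n-1}$. For $0<r<1$, put $W_r=(W,r^2h(T)^2g_W)$. To each boundary component of $W_r$ attach, along $t=T$, an arm
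\[
\big([0,T]\times\mathbb S^{n-1},\ dt^2+r^2h(t)^2g_{\mathbb S^{n-1}}\big).
\]
The result is a smooth manifold $M_r$ with an $h$-collar and with normal injectivity radius at least $T$. By \eqref{eq:upper} with width $T$, we have $\sigma_{b-1}(M_r)\le1/(\cR_L+\rho')$.

Let $f$ be smooth on $M_r$ with $\int_{W_r}f=0$. Scaling the Poincar\'e and trace inequalities of $W$ gives
\[
\int_{W_r}f^2\le Kr^2\int_{W_r}|\nabla f|^2,\qquad
\int_{\partial W_r}f^2\le Kr\int_{W_r}|\nabla f|^2,
\]
with $K$ independent of $r$. On the union $A$ of the arms, put $f_T(t,x)=f(T,x)$. The definition of $\lambda$, applied along each ray, and a direct computation give
\[
\int_A(f-f_T)^2\le\frac1\lambda\int_A|\nabla f|^2,\qquad
\int_Af_T^2=\frac{\int_0^T\varphi}{\varphi(T)}\int_{\partial W_r}f^2 .
\]
Hence $\|f\|_{L^2(M_r)}\le(\lambda^{-1/2}+K'\sqrt r)\|\nabla f\|_{L^2(M_r)}$, with $K'$ independent of $r$. As only one linear condition was imposed on $f$, we get $\mu_1(M_r)\ge(\lambda^{-1/2}+K'\sqrt r)^{-2}$. This exceeds $\mu$ for small $r$.
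\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Theorem \ref{thm:main} bounds the infimum from below. For the opposite inequality, put $a=\sqrt\mu$ and
\[
\varphi_*(t)=\frac{\tanh(aL)}{aR}\cosh^2(at),\qquad v_*(t)=\sech(at).
\]
Then $\int_0^L\varphi_*^{-1}=R$ and $\varphi_*v_*'=-R^{-1}\tanh(aL)\sinh(at)$. Thus $v_*$ solves \eqref{eq:ode} with weight $\varphi_*$, and
\begin{equation}\label{eq:model}
R-\frac{v_*(L)}{\varphi_*(L)v_*'(L)}=R+\frac{R}{\sinh^2(aL)}=\frac R{\tanh^2(aL)}.
\end{equation}

It remains to arrange the normalisation $\varphi(0)=1$. For $i\ge2$, choose smooth $\zeta_i:[0,L]\to[0,1]$ supported in $[0,L/i]$, with $\zeta_i(0)=1$. Define $\varphi_i=h_i^{n-1}$ by
\[
\varphi_i^{-1}=\zeta_i+c_i(1-\zeta_i)\varphi_*^{-1},
\]
where $c_i$ is determined by $\int_0^L\varphi_i^{-1}=R$. Then $c_i\to1$. For large $i$, the functions $\varphi_i$ are positive, $\varphi_i(0)=1$, and $\varphi_i^{\pm1}$ are uniformly bounded and converge to $\varphi_*^{\pm1}$ in $L^1$.

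Write \eqref{eq:ode} as the system $v'=\varphi^{-1}w$, $w'=-\mu\varphi v$, with $(v,w)(0)=(1,0)$. By Gr\"onwall's inequality, its solutions for $\varphi_i$ converge uniformly to $(v_*,\varphi_*v_*')$. Since $v_*>0$, we have $\mu<\lambda_{h_i}$ for large $i$. By \eqref{eq:model}, $R+\rho_{h_i}(\mu)\to R/\tanh^2(aL)$. Proposition \ref{prop:star}, applied with $h_i$ and $\rho'=(1-1/i)\rho_{h_i}(\mu)$, provides a minimising sequence.
\end{proof}

The second family is built from cyclic covers. For the optimality of the power of $|M|$ alone, see \cite[Example 5.1]{BBHM}.

\begin{proof}[Proof of Proposition \ref{prop:necklace}]
There is a closed orientable hyperbolic $n$-manifold $X$ containing two disjoint, connected, two-sided, closed totally geodesic hypersurfaces $S,S'$ with $X\setminus(S\cup S')$ connected; see \cite[Proposition 4.3]{GL}. Fix one for each $n$, and let $P$ be $X$ cut along $S$.

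The cyclic cover of $X$ of degree $(k+1)(p+2q)$ dual to $S$ is a closed chain of copies of $P$. Divide it into $k+1$ blocks of $p+2q$ consecutive copies. In the middle $p$ copies of each block, cut along the lift of $S'$. The resulting manifold $M$ is connected, and
\[
b=2p(k+1),\qquad|\partial M|=b\,|S'|,\qquad|M|=(k+1)(p+2q)|X|.
\]
Moreover $\beta=|S'|$, and $\injM$ is at least the normal injectivity radius of $S'$ in $X$.

Fix a smooth function $\phi$ on $P$ equal to $0$ on the first boundary component and to $1$ on the second. For each block, take the function equal to $(i-1+\phi)/q$ on the $i$th of the first $q$ copies, to $1$ on the middle copies, to $(q-i+1-\phi)/q$ on the $i$th of the last $q$ copies, and to $0$ outside the block. Its energy is $2q^{-1}\int_P|\nabla\phi|^2$ and its squared boundary norm is $2p|S'|$. The supports of these $k+1$ functions have disjoint interiors, so
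\[
\sigma_k(M)\le\frac{C(n)}{pq}\asymp\frac{k^2}{|M|\,|\partial M|}.
\]
Theorem \ref{thm:pinched} gives the matching lower bound.
\end{proof}

\section{Proofs in the General Setting}\label{sec:proofgeneral}

The following lemma takes the place of the trace inequality in \cite{CCH}.

\begin{lemma}\label{lem:ims}
Let $a\ge0$ and $L>0$, and set
\[
s=a\max\{L-t,0\},\qquad\chi=\sech s,\qquad\eta=\tanh s.
\]
Then every $u\in C^\infty(M)$ satisfies, almost everywhere,
\[
|\nabla u|^2\ge|\nabla(\eta u)|^2+|\nabla(\chi u)|^2-a^2(\chi u)^2 .
\]
\end{lemma}

\begin{proof}
Since $\chi^2+\eta^2=1$, we have $\chi\nabla\chi+\eta\nabla\eta=0$. Expanding the squares gives the IMS formula
\[
|\nabla(\chi u)|^2+|\nabla(\eta u)|^2=|\nabla u|^2+\big(|\nabla\chi|^2+|\nabla\eta|^2\big)u^2.
\]
As $t$ is $1$-Lipschitz, $|\nabla s|\le a$ almost everywhere. Hence
\[
|\nabla\chi|^2+|\nabla\eta|^2=\big(\sech^2s\,\tanh^2s+\sech^4s\big)|\nabla s|^2=\chi^2|\nabla s|^2\le a^2\chi^2.\qedhere
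\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
Fix $\Omega\in\fU_L$, and take $a=\sqrt{\mu_k(\Omega)}$ in Lemma \ref{lem:ims}. For $u\in E_{k+j}$, the function $\eta u$ belongs to $H_L$ and equals $\tanh(aL)\,u$ on $\partial M$. Require $\eta u$ to be orthogonal in $L^2(\partial M)$ to the first $j$ Steklov--Dirichlet eigenfunctions. This defines a subspace of $E_{k+j}$ of dimension at least $k+1$, on which
\[
\int_{\cC_L}|\nabla(\eta u)|^2\ge\sigma_j^D(\cC_L)\tanh^2(aL)\int_{\partial M}u^2.
\]
Choose $u\ne0$ in this subspace satisfying \eqref{eq:choice}. Using \eqref{eq:El} and integrating Lemma \ref{lem:ims} over $\Omega$, we obtain
\begin{align*}
\sigma_{k+j}(M)\int_{\partial M}u^2\ge\int_\Omega|\nabla u|^2
&\ge\int_{\cC_L}|\nabla(\eta u)|^2+\int_\Omega\Big(|\nabla(\chi u)|^2-\mu_k(\Omega)(\chi u)^2\Big)\\
&\ge\sigma_j^D(\cC_L)\tanh^2(aL)\int_{\partial M}u^2 .
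\end{align*}
Dividing by $\int_{\partial M}u^2>0$ and taking the supremum over $\Omega$ proves the first assertion of Theorem \ref{thm:general}.

Now let $L\le\injM$, and let $w$ be Lipschitz and vanish outside $\cC_L$. Then $w$ vanishes at the end of each normal ray of length $L$. For almost every $x\in\partial M$, Cauchy--Schwarz gives
\[
w(0,x)^2=\left(\int_0^L\partial_tw\,dt\right)^2\le\cR_L\int_0^L|\partial_tw|^2\varphi(t,x)\,dt.
\]
Integration over $\partial M$ yields $\sigma_0^D(\cC_L)\ge1/\cR_L$. Theorem \ref{thm:main} is the case $j=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
We may assume that $\cR_L<\infty$. Put $x=L\sqrt{\mu_{k,L}}$. By Theorem \ref{thm:main} and \eqref{eq:upper},
\[
\tanh^2x\le\cR_L\,\sigma_k(M)\le\cR_L/\underline\cR_{L_0}\le\theta^2 .
\]
Thus $x\le\artanh\theta$, and concavity gives $\tanh x\ge\theta x/\artanh\theta$. Substituting this in \eqref{eq:main} completes the proof.
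\end{proof}

\end{document}
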